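\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Zh}{\widehat{\mathbf{Z}}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Adelic groups as Galois groups\\
{\small (A way around Serre's obstruction over $\Q$)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Serre observed that the Galois action on the torsion of an elliptic curve over $\Q$ never fills out $\GL_2(\Zh)$. The same obstruction applies to abelian surfaces and $\GSp_4(\Zh)$. We prove that both groups are nevertheless Galois groups over $\Q$. More generally, we realize $\GSp_{2g}(\Zh)$, for every $g\ge1$, over every number field in which each quadratic subfield is ramified at some prime congruent to $\pm3$ modulo $8$. We also show that for $g\le2$ no realization over $\Q$ can be obtained from an abelian variety by altering finitely many of its $\ell$-adic representations.
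\end{abstract}

\section{Statement of main result: the inverse Galois problem for $\GSp_{2g}(\Zh)$}

Let $K\subset\overline\Q$ be a number field with absolute Galois group $G_K$, and let $g\ge1$. Consider the profinite group
$$\GSp_{2g}(\Zh)=\prod_\ell\GSp_{2g}(\Z_\ell),$$
which for $g=1$ is $\GL_2(\Zh)$. We write $\nu$ for the multiplier character, $\eps_\ell$ for the $\ell$-adic cyclotomic character, and $\Q^\ab$ for the maximal abelian extension of $\Q$. All homomorphisms of profinite groups are continuous.

Every finite quotient of $\GSp_{2g}(\Zh)$ is a Galois group over $\Q$, by Hilbert's irreducibility theorem. Our subject is whether the group itself is one. The natural candidates are the representations $\rho_A\colon G_K\to\GSp_{2g}(\Zh)$ on the torsion of principally polarized abelian varieties $A$ of dimension $g$. These meet two obstructions.

First, $\nu\circ\rho_A$ is the cyclotomic character, so $\rho_A$ can be surjective only if $K\cap\Q^\ab=\Q$. Second, the isomorphisms $\Sp_2(\F_2)\cong S_3$ and $\Sp_4(\F_2)\cong S_6$ give, for $g\le2$, a character
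$$\sgn\colon\GSp_{2g}(\Z_2)\to\{\pm1\}$$
which does not factor through $\nu$. If $K=\Q$, then $\sgn\circ\rho_A$ does factor through $\nu\circ\rho_A$, since every quadratic field lies in a cyclotomic field. Hence $\rho_A$ is never surjective when $K=\Q$ and $g\le2$. This is Serre's obstruction \cite{Se1}.

In the remaining cases, abelian varieties with surjective $\rho_A$ are known to exist. Greicius \cite{Gr} found an elliptic curve of this kind over a non-Galois cubic field. Zywina \cite{Zy1} showed that most elliptic curves qualify if $K\ne\Q$ and $K\cap\Q^\ab=\Q$, and gave an example over $\Q$ with $g=3$ in \cite{Zy2}. Landesman, Swaminathan, Tao and Xu \cite{LSTX} treated arbitrary $g$. In particular they realized $\GSp_{2g}(\Zh)$ over $\Q$ for all $g\ge3$. For $g\le2$ the best that abelian varieties give over $\Q$ is a subgroup of index two, cf.\ \cite{Jo}, \cite{LSTX}.

These results leave undecided whether $\GL_2(\Zh)$ and $\GSp_4(\Zh)$ are Galois groups over $\Q$. They also give no realization, for any $g$, over a field with $K\cap\Q^\ab\ne\Q$. We prove the following, as a special case of Theorem~\ref{general} below.

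\begin{theorem}\label{main}
Let $g\ge1$. Let $K$ be a number field such that each quadratic subfield of $K$ is ramified at some prime $\ell\equiv\pm3\pmod 8$. Then there is a surjective homomorphism
$$\rho\colon G_K\longrightarrow\GSp_{2g}(\Zh).$$
In particular, $\GL_2(\Zh)$ and $\GSp_4(\Zh)$ are Galois groups over $\Q$.
\end{theorem}

The hypothesis holds for all fields of odd degree, for $\Q(\zeta_p)$ with $p\equiv\pm3\pmod8$ prime, and for all quadratic fields outside a set of density zero. It fails for instance for $\Q(\sqrt2)$, and we prove nothing about such fields.

Over $\Q$, each $\ell$-adic component $\rho_\ell$ of our $\rho$ agrees on an open subgroup with the Tate module of a Jacobian. However, infinitely many different Jacobians are used. Our second result shows that a feature of this kind cannot be avoided.

\begin{theorem}\label{negative}
Let $g\le2$, and let $\rho=(\rho_\ell)\colon G_\Q\to\GSp_{2g}(\Zh)$ be a homomorphism. Suppose there is a number field $L$ such that, for all but finitely many $\ell$, the character $\nu\circ\rho_\ell$ agrees on $G_L$ with an integer power of $\eps_\ell$. Then $\rho$ is not surjective.
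\end{theorem}

This applies to the Tate modules of an abelian variety and to the representations attached to a newform of any weight. It continues to apply after an arbitrary change at finitely many $\ell$. On the other hand, Corollary~\ref{sparse} shows that a change on an arbitrarily sparse infinite set of $\ell$ can be enough.

The proof moves the obstruction along an infinite chain of auxiliary primes. Each step uses a Jacobian over a quadratic extension that is isogenous to its conjugate. For $g=1$ this is a $\Q$-curve of degree $2$. The use of such curves when $2$ is not a square modulo $\ell$ goes back to Shih \cite{Sh}, and we attach representations to them by the method of Ribet \cite{Ri} and Quer \cite{Qu}. The correspondences that we use in higher genus are of the kind studied in \cite{TTV}, \cite{Me} and \cite{Sm}. Our surjectivity criterion is a variant of that of Greicius \cite{Gr}.

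\section{Proof of the main result}

We begin with the definitions needed for a more precise statement, Theorem~\ref{general}, and deduce Theorem~\ref{main} from it. The subsections contain the proofs.

Fix $g$, and put $\Gamma_\ell=\GSp_{2g}(\Z_\ell)$ and $\Sigma_\ell=\Sp_{2g}(\Z_\ell)$. By Kummer theory we identify $\Hom(G_K,\{\pm1\})$ with the $\F_2$-vector space
$$V_K=K^\times/K^{\times2},$$
which we write multiplicatively. For odd $\ell$ put $\ell^*=(-1)^{(\ell-1)/2}\ell$.

Let $r\colon G_K\to\Gamma_\ell$ be a homomorphism. We call $r$ \emph{large} if its image contains $\Sigma_\ell$, and \emph{standard} if moreover $\nu\circ r=\eps_\ell$. A \emph{twist} of $r$ is its product $r\otimes\psi$ with a character $\psi\colon G_K\to\Z_\ell^\times$.

For odd $\ell$, let $d(r)\in V_K$ be the class of the composite of $\nu\circ r$ with the Legendre symbol $\Z_\ell^\times\to\{\pm1\}$. It is unchanged by twisting, and $d(r)=\ell^*$ if $r$ is standard. For $\ell=2$ and $g\le2$, let $s(r)\in V_K$ be the class of $\sgn\circ r$.

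Finally, we call a prime $\ell$ \emph{movable} if $\ell\equiv\pm3\pmod8$, that is, if $2$ is not a square modulo $\ell$.

\begin{theorem}\label{general}
For every prime $\ell$ let $r_\ell\colon G_K\to\Gamma_\ell$ be a standard representation. Let $\CL$ be a set of movable primes. Assume that
\begin{itemize}
\item[(a)] $\CL$ meets each residue class modulo $8$ in an empty or infinite set,
\item[(b)] each quadratic subfield of $K$ is ramified at some prime of $\CL$,
\item[(c)] if $g\le2$, then $s(r_2)$ has odd valuation at some place of $K$ above a prime of $\CL$.
\end{itemize}
Then there is a surjection $\rho=(\rho_\ell)\colon G_K\to\GSp_{2g}(\Zh)$ such that $\rho_\ell$ is a twist of $r_\ell$ for all $\ell\notin\CL$. If $K\cap\Q^\ab=\Q$, one can take $\rho_\ell=r_\ell$ for all $\ell\notin\CL$.
\end{theorem}

\begin{cor}\label{sparse}
Let $E$ be an elliptic curve over $\Q$ all of whose $\ell$-adic representations are surjective. Suppose that its discriminant has odd valuation at a movable prime $q$. Let $\CL$ be any infinite set of primes congruent to $q$ modulo $8$, with $q\in\CL$. Then there is a surjection $\rho\colon G_\Q\to\GL_2(\Zh)$ with $\rho_\ell\cong T_\ell E$ for all $\ell\notin\CL$.
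\end{cor}

This is immediate, because $s(T_2E)$ is the class of the discriminant. An example is the curve $y^2+y=x^3-x$ of discriminant $37$, cf.\ \cite{Se1}, 5.5.6.

No compatibility between the $r_\ell$ is required in Theorem~\ref{general}. So they can be supplied one at a time, by the following result, which is proved in Section~\ref{StandardSec}.

\begin{prop}\label{standard}
For every $\ell$ there is a standard representation $r_\ell\colon G_K\to\Gamma_\ell$. If $g\le2$ and $v$ is a finite place of $K$ not dividing $2$, then $r_2$ can be chosen so that $s(r_2)$ has odd valuation at $v$.
\end{prop}

Theorem~\ref{main} follows by taking for $\CL$ the set of all movable primes, and for $v$ a place above $3$.

\subsection{Strategy of the proof of Theorem~\ref{general}}

The first step reduces surjectivity, up to twists, to linear algebra in $V_K$.

\begin{lemma}\label{criterion}
For every prime $\ell$ let $r_\ell\colon G_K\to\Gamma_\ell$ be large, and let $r_2$ be standard. Suppose that the family
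\begin{equation}\label{family}
-1,\qquad 2,\qquad s(r_2)\ \ (\text{if }g\le2),\qquad d(r_\ell)\ \ (\ell\text{ odd})
\end{equation}
is linearly independent in $V_K$. Then there are twists $\rho_\ell$ of $r_\ell$ such that $(\rho_\ell)\colon G_K\to\prod_\ell\Gamma_\ell$ is surjective. If $K\cap\Q^\ab=\Q$, one can take $\rho_\ell=r_\ell$ whenever $r_\ell$ is standard.
\end{lemma}

Suppose that $K=\Q$, that $g\le2$, and that all $r_\ell$ are standard. The classes $-1$, $2$ and $\ell^*$ already form a basis of $V_\Q$, so there is no room for $s(r_2)$. This is Serre's obstruction again. The key lemma allows us to change $d(r_\ell)$ at a movable prime.

\begin{lemma}\label{key}
Let $\ell$ and $q$ be distinct movable primes with $\ell\equiv q\pmod8$. Then there is a large representation $r\colon G_K\to\Gamma_\ell$ with $d(r)=\ell^*q$.
\end{lemma}

To see how it is used, suppose that $s(r_2)=37$. Choose primes $37=q_0<q_1<q_2<\cdots$, all congruent to $5$ modulo $8$, and replace $r_{q_i}$ by a representation with class $q_iq_{i+1}$. The dependent family $q_0,\,q_0,\,q_1,\,q_2,\ldots$ then becomes the independent family
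$$q_0,\quad q_0q_1,\quad q_1q_2,\quad q_2q_3,\quad\ldots$$

Lemma~\ref{criterion} is proved in Section~\ref{GroupSec}, and Lemma~\ref{key} in Section~\ref{MovableSec}. They are combined in Section~\ref{FinalSec}.

\subsection{Surjectivity onto the product}\label{GroupSec}

Commutator subgroups are always understood to be closed.

\begin{lemma}\label{abel}
The abelianization of $\Gamma_\ell$ is $\nu\colon\Gamma_\ell\to\Z_\ell^\times$, unless $\ell=2$ and $g\le2$. In that case it is $(\nu,\sgn)\colon\Gamma_2\to\Z_2^\times\times\{\pm1\}$.
\end{lemma}

\begin{proof}
We use the following classical facts. The group $\Sp_{2g}(\Z)$ is generated by transvections and is dense in $\Sigma_\ell$. Its abelianization is trivial for $g\ge3$ and has order $2$ for $g=2$. For $g=1$ it is cyclic of order $12$, generated by $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

Put $M=\Sigma_\ell/[\Gamma_\ell,\Gamma_\ell]$. Since $u$ is conjugate to $u^{-1}$ in $\GL_2(\Z_\ell)$, the group $M$ has order at most $2$, and it is trivial for $g\ge3$. A transvection topologically generates a pro-$\ell$ group, so $M$ is also trivial for odd $\ell$. In the remaining case $\sgn$ is non-trivial on $\Sigma_2$.
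\end{proof}

\begin{lemma}\label{goursat}
Let $\rho_\ell\colon G_K\to\Gamma_\ell$ be surjective for every $\ell$. Suppose that for every prime $p$ the induced map
$$\bigoplus_\ell\Hom(\Gamma_\ell,\Z/p)\longrightarrow\Hom(G_K,\Z/p)$$
is injective. Then $(\rho_\ell)\colon G_K\to\prod_\ell\Gamma_\ell$ is surjective.
\end{lemma}

\begin{proof}
The image is closed, so it suffices to treat the finite products $\Gamma_S=\prod_{\ell\in S}\Gamma_\ell$. We use induction on $S$. Suppose that $G_K$ maps onto $\Gamma_S$ but not onto $\Gamma_S\times\Gamma_\ell$, where $\ell\notin S$. By Goursat's lemma there are a finite simple group $Q$ and surjections $\Gamma_S\to Q$ and $\Gamma_\ell\to Q$ that agree on $G_K$. By hypothesis $Q$ is not cyclic. It is therefore a non-abelian simple quotient both of $\Gamma_\ell$ and of some $\Gamma_{\ell'}$ with $\ell'\in S$.

The only possible non-abelian composition factor of $\Gamma_\ell$ is $\PSp_{2g}(\F_\ell)$, or $A_6$ if $(g,\ell)=(2,2)$. For fixed $g$ the orders of these groups increase strictly with $\ell$. This is a contradiction.
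\end{proof}

Write $\Z_\ell^\times=A_\ell\times B_\ell$, where $A_\ell$ is a pro-$2$ group and $B_\ell$ has order prime to $2$. Thus $B_2=1$, and $A_\ell$ is finite cyclic for odd $\ell$.

\begin{lemma}\label{odd}
There is a surjection $\beta=(\beta_\ell)\colon G_K\to\prod_\ell B_\ell$. If $K\cap\Q^\ab=\Q$, one can take for $\beta_\ell$ the $B_\ell$-component of $\eps_\ell$.
\end{lemma}

\begin{proof}
The second assertion is clear. In general, let $n_\ell$ be the odd part of $\ell-1$. Then
$$\prod_\ell B_\ell\cong\prod_{p\ \mathrm{odd}}\Z_p\times\prod_\ell\Z/n_\ell .$$
Map $G_K$ onto $\Z_p$ by means of the cyclotomic $\Z_p$-extension of $K$. Choose distinct primes $p_\ell\equiv1\pmod{n_\ell}$ unramified in $K$, and map $G_K$ to $\Z/n_\ell$ by a Dirichlet character modulo $p_\ell$ of order $n_\ell$.

It suffices to check, for each odd $p$, that the resulting characters with values in $\Z/p$ are independent. The one coming from $\Z_p$ is non-trivial and unramified outside $p$. There is one more for each $\ell$ with $p\mid n_\ell$. It is ramified exactly at the places above $p_\ell$, and $p_\ell\ne p$. The independence follows.
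\end{proof}

\begin{proof}[Proof of Lemma~\ref{criterion}]
Take $\beta$ as in Lemma~\ref{odd}. Squaring is bijective on $B_\ell$. So there is a unique $\psi_\ell\colon G_K\to B_\ell$ such that, for $\rho_\ell=r_\ell\otimes\psi_\ell$, the $B_\ell$-component of $\nu\circ\rho_\ell$ is $\beta_\ell$. We have $\psi_2=1$. If $K\cap\Q^\ab=\Q$ and $\beta$ is the cyclotomic choice, then $\psi_\ell=1$ for every standard $r_\ell$.

We claim that each $\rho_\ell$ is surjective. Since $-1$ and $2$ are independent in $V_K$, the character $\eps_2$ maps $G_K$ onto $(\Z/8)^\times$, and hence onto $\Z_2^\times$. So $\rho_2=r_2$ is surjective.

Let $\ell$ be odd, and put $H=r_\ell(G_K)$. As $d(r_\ell)\ne1$, the group $\nu(H)$ contains a non-square, and therefore contains $A_\ell$. Since $H\supset\Sigma_\ell$, the group $\Gamma_\ell$ is generated by $H$ and the scalar matrices with entries in $B_\ell$. Thus $[H,H]=[\Gamma_\ell,\Gamma_\ell]=\Sigma_\ell$. Twisting does not change commutators, so $\rho_\ell$ is large. The image of $\nu\circ\rho_\ell$ projects onto both $A_\ell$ and $B_\ell$. These have coprime orders, so the image is $\Z_\ell^\times$. The claim follows.

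It remains to check the hypothesis of Lemma~\ref{goursat}, using Lemma~\ref{abel}. For odd $p$ we have $\Hom(\Gamma_\ell,\Z/p)=\Hom(B_\ell,\Z/p)$, and the hypothesis holds because $\beta$ is surjective. For $p=2$, a basis of $\bigoplus_\ell\Hom(\Gamma_\ell,\{\pm1\})$ is mapped to the independent family~(\ref{family}).
\end{proof}

\subsection{Standard representations}\label{StandardSec}

We need Hilbert's irreducibility theorem in the following form.

\begin{lemma}\label{hilbert}
Let $L\subset\C$ be a finite extension of $K$. Let $U\subset\mathbf A^n_L$ be a dense open subset, and let $A\to U$ be a principally polarized abelian scheme of relative dimension $g$. Suppose that the monodromy group of $\pi_1(U(\C))$ on the first homology of a fibre is dense in $\Sigma_\ell$. Let $v$ be a place of $K$. Then the points $t\in K^n\cap U(L)$ for which the representation of $G_L$ on $T_\ell A_t$ is large are dense in $K_v^n$.
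\end{lemma}

\begin{proof}
The image $\Pi\subset\Gamma_\ell$ of the \'etale fundamental group of $U$ contains $\Sigma_\ell$. It is a compact $\ell$-adic Lie group, so its Frattini subgroup $\Phi$ is open (\cite{Se2}, \S10.6). Apply Hilbert's theorem to the finite cover of $U$ with group $\Pi/\Phi$. For $t$ outside a thin subset of $L^n$, the group $G_L$ maps onto $\Pi/\Phi$, and hence onto $\Pi$.

A thin subset of $L^n$ meets $K^n$ in a thin set, and the complement of a thin subset of $K^n$ is dense in $K_v^n$ (\cite{Se3}, \S\S3.2 and 3.5). This proves the lemma.
\end{proof}

We also recall the monodromy of hyperelliptic curves. Let $n=2g+1$ or $2g+2$. The fundamental group of the space of monic separable complex polynomials $f$ of degree $n$ is the braid group $\mathcal B_n$. It acts on the first homology of the smooth projective curve $y^2=f(x)$, and a half twist acts as a transvection. Modulo $2$, the action is given by the permutation of the roots. By a theorem of A'Campo \cite{AC},
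\begin{equation}\label{acampo}
\text{the image of $\mathcal B_n$ contains }\ker\bigl(\Sp_{2g}(\Z)\to\Sp_{2g}(\F_2)\bigr).
\end{equation}
In particular the image is dense in $\Sigma_\ell$ for odd $\ell$. For $(g,n)=(1,3)$ and $(2,6)$, the map $S_n\to\Sp_{2g}(\F_2)$ is bijective, so the image is all of $\Sp_{2g}(\Z)$.

\begin{proof}[Proof of Proposition~\ref{standard}]
We apply Lemma~\ref{hilbert} with $L=K$ to a family of Jacobians. The multiplier is $\eps_\ell$ by the Weil pairing.

For odd $\ell$ we use the curves $y^2=f(x)$ with $f$ monic of degree $2g+1$.

For $\ell=2$ and $g\ge3$ we use the trigonal curves of genus $g$ and least Maroni invariant. Their equations are parametrized by an open subset of an affine space over $\Q$, and their monodromy group is $\Sp_{2g}(\Z)$; see \cite{BL} and \cite{LSTX}.

For $\ell=2$ and $g\le2$ we use $y^2=f(x)$, with $f$ monic of degree $n=3$ if $g=1$, and of degree $n=6$ if $g=2$. Here $\sgn\circ r_2$ is the sign of the permutation of the roots, so $s(r_2)=\disc f$. The condition $v(\disc f)=1$ is open in $K_v^n$. It is satisfied by $(x^2-\pi)h(x)$, where $\pi$ is a uniformizer at $v$ and $h$ is a monic $v$-integral polynomial of degree $n-2$ such that $xh(x)$ is separable modulo $v$. By Lemma~\ref{hilbert} we may therefore impose it.
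\end{proof}

\subsection{Representations at movable primes}\label{MovableSec}

In this section we prove Lemma~\ref{key}. Fix $\ell$ and $q$ as in its statement, and fix $\sqrt q,\sqrt2\in\overline\Q$. For $\tau\in G_\Q$ define $\delta(\tau),\kappa(\tau)\in\{0,1\}$ by
$$\tau\sqrt q=(-1)^{\delta(\tau)}\sqrt q,\qquad\tau\sqrt2=(-1)^{\kappa(\tau)}\sqrt2 .$$

\subsubsection*{A pair of isogenous Jacobians}

Let $U\subset\mathbf A^g_\Q$ be the open set where the coordinates $t_1,\ldots,t_g$ are distinct and $qt_j^2\ne4$ for all $j$. For a point $t$ of $U$ put $F(x)=\prod_j(x-t_j)$. For $e=\pm1$, let $C_e$ be the smooth projective curve with equation
$$y^2=(z+2)\,F\!\left(e\,\frac{z^2-2}{\sqrt q}\right).$$
The right side is separable of degree $2g+1$, so $C_e$ has genus $g$. Let $J_e$ be its Jacobian. We abbreviate the indices $\pm1$ to $\pm$, and for now we take $t\in U(K)$.

Use coordinates $(z,y)$ on $C_+$ and $(z',y')$ on $C_-$. Let $D\subset C_+\times C_-$ be the closure of the locus where $yy'\ne0$ and
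\begin{equation}\label{corr}
z^2+z'^2=4,\qquad \sqrt2\,yy'=(z+z'+2)\,F\!\left(\frac{z^2-2}{\sqrt q}\right).
\end{equation}
The first equation implies
$$z^2-2=-(z'^2-2),\qquad (z+z'+2)^2=2(z+2)(z'+2).$$
Hence, for a general point $(z,y)$ of $C_+$ and either root $z'$ of the first equation, the second equation defines a point $(z',y')$ of $C_-$. The same holds with the two curves interchanged. So $D$ is a correspondence of bidegree $(2,2)$.

Let $\mu_+\colon J_+\to J_-$ and $\mu_-\colon J_-\to J_+$ be the homomorphisms over $\overline\Q$ induced by $D$ and by its transpose.

\begin{lemma}\label{isogeny}
\begin{itemize}
\item[(i)] One has $\mu_-\mu_+=2$ and $\mu_+\mu_-=2$. On $\ell$-adic Tate modules, $\mu_+$ and $\mu_-$ are isomorphisms that multiply the Weil pairing by $2$.
\item[(ii)] Let $\tau\in G_K$ and $e'=(-1)^{\delta(\tau)}e$. Then $\tau$ maps $J_e(\overline\Q)$ to $J_{e'}(\overline\Q)$, and
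$$\tau\circ\mu_e=(-1)^{\kappa(\tau)}\,\mu_{e'}\circ\tau .$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $P=(z,y)$ be a general point of $C_+$. Applying $D$ and then its transpose to $P$ gives the divisor $2P+(-z,y_+)+(-z,y_-)$, where
$$y_\pm=y\,\frac{2-z\pm z'}{2+z\pm z'} .$$
We have $y_++y_-=0$, because
$$(2-z+z')(2+z-z')+(2-z-z')(2+z+z')=8-2(z^2+z'^2)=0 .$$
Thus the last two points form a fibre of the hyperelliptic map. All such fibres are linearly equivalent, so $\mu_-\mu_+=2$. Then $\mu_+$ is an isogeny, and $\mu_+\mu_-=2$ follows. A correspondence and its transpose are adjoint for the Weil pairings, and $\ell$ is odd. This proves (i).

For (ii), note that $F$ has coefficients in $K$. Changing the sign of $\sqrt q$ interchanges $C_+$ and $C_-$, and turns (\ref{corr}) into the equations of the transpose of $D$. Changing the sign of $\sqrt2$ composes $D$ with the hyperelliptic involution, which acts as $-1$ on the Jacobian.
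\end{proof}

Choose a symplectic basis of $T_\ell J_+$. For $\tau\in G_K$ define an automorphism $R(\tau)\in\Gamma_\ell$ of $T_\ell J_+$ by
$$R(\tau)=\tau\ \ \text{if }\delta(\tau)=0,\qquad R(\tau)=\mu_-\circ\tau\ \ \text{if }\delta(\tau)=1 .$$
By Lemma~\ref{isogeny}(i),
\begin{equation}\label{mult}
\nu(R(\tau))=2^{\delta(\tau)}\eps_\ell(\tau).
\end{equation}
Moreover
\begin{equation}\label{cocycle}
R(\sigma)R(\tau)=c(\sigma,\tau)R(\sigma\tau),\qquad
c(\sigma,\tau)=(-1)^{\kappa(\sigma)\delta(\tau)}\,2^{\delta(\sigma)\delta(\tau)} .
\end{equation}
This is clear if $\delta(\tau)=0$. If $\delta(\tau)=1$, then moving $\sigma$ past $\mu_-$ produces the sign $(-1)^{\kappa(\sigma)}$, by Lemma~\ref{isogeny}(ii). If also $\delta(\sigma)=1$, one is left with the further factor $\mu_-\mu_+=2$.

\subsubsection*{Splitting the cocycle}

The function $c$ is defined on $G_\Q\times G_\Q$ and does not depend on $t$. For a function $b$ from $G_\Q$ to an abelian group, put $\partial b(\sigma,\tau)=b(\sigma)b(\tau)b(\sigma\tau)^{-1}$.

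\begin{lemma}\label{split}
There is a locally constant function $b\colon G_\Q\to\Z_\ell^\times$ with $\partial b=c$.
\end{lemma}

\begin{proof}
Let $\chi$ be a Dirichlet character modulo $q$, of order $2$ if $q\equiv3\pmod8$, and of order $4$ if $q\equiv5\pmod 8$. In both cases $\chi(-1)=-1$. Let $\theta\colon G_\Q\to\C^\times$ be the product of $\chi$ and the non-trivial character modulo $4$. Its local components satisfy $\theta_v(-1)=-1$ exactly for $v=2$ and $v=q$.

Choose a locally constant function $\eta\colon G_\Q\to\C^\times$ with $\eta^2=\theta$. Then $\partial\eta$ takes values in $\{\pm1\}$, and defines a class in $H^2(G_\Q,\{\pm1\})=\mathrm{Br}(\Q)[2]$. This class vanishes at a place $v$ if and only if $\theta|_{G_{\Q_v}}$ is the square of a character. By local class field theory, that happens if and only if $\theta_v(-1)=1$. So the class is ramified exactly at $2$ and $q$.

The cocycle $(-1)^{\kappa(\sigma)\delta(\tau)}$ represents the quaternion algebra $(2,q)$. As $2$ is not a square modulo $q$, this algebra is also ramified exactly at $2$ and $q$. The two classes are therefore equal. After multiplying $\eta$ by a locally constant function with values in $\{\pm1\}$, we have $\partial\eta(\sigma,\tau)=(-1)^{\kappa(\sigma)\delta(\tau)}$.

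Put $b(\tau)=2^{\delta(\tau)/2}\eta(\tau)\in\C^\times$. Since $\delta(\sigma)+\delta(\tau)-\delta(\sigma\tau)=2\delta(\sigma)\delta(\tau)$, we get $\partial b=c$. Also $b^2=2^\delta\theta$.

If $q\equiv3\pmod8$, then $\theta=(-1)^\delta$. So $b^2$ takes values in $\{1,-2\}$, and $b$ takes values in $M=\Q(\sqrt{-2})$. If $q\equiv5\pmod8$, then $\theta^2=(-1)^\delta$. So $b^2$ takes values in $\{\pm1,\pm2i\}$, and $b$ takes values in $M=\Q(i)$.

In both cases the values of $b$ are units away from $2$. Since $\ell\equiv q\pmod8$, the prime $\ell$ splits in $M$. An embedding $M\hookrightarrow\Q_\ell$ now gives the required function.
\end{proof}

\subsubsection*{The monodromy of the family}

\begin{lemma}\label{monodromy}
The monodromy group of the family $C_+$ over $U(\C)$ is dense in $\Sigma_\ell$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\C^g$ be the set of $w$ for which the $2g+1$ numbers $-2,\pm w_1,\ldots,\pm w_g$ are distinct. The substitution $t_j=(w_j^2-2)/\sqrt q$ maps $\Omega$ to $U(\C)$. Up to a constant factor, it turns the family into
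$$y^2=(z+2)\prod_{j=1}^g(z^2-w_j^2).$$
It suffices to treat this family. Its monodromy factors through a homomorphism $\pi_1(\Omega)\to\mathcal B_{2g+1}$. Let $H\subset\Sigma_\ell$ be the closure of its monodromy group.

Take the base point $w_j=j\sqrt{-1}$. Let $a_1,\ldots,a_{2g}$ be the points $\pm w_j$, in their order along the imaginary axis. Let $h_k\in\mathcal B_{2g+1}$ be the half twist along the straight segment $I_k=[-2,a_k]$.

The segments $I_k$ and $-I_k=[2,-a_k]$ are disjoint. So we may choose a thin disc $N$ around $I_k$ which is disjoint from $-N$, such that $N$ contains only the branch points $-2$ and $a_k$, and $-N$ contains only the branch point $-a_k$. Move $a_k$ along $I_k$, once around $-2$, and back, staying inside $N$. The point $-a_k$ makes the opposite motion inside $-N$. This is a loop in $\Omega$. A single strand moving in a disc forms a trivial braid, so the braid of this loop is $h_k^{\pm2}$.

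Now $h_k$ acts on homology as $1+X_k$ with $X_k^2=0$. So $H$ contains $1+2mX_k$ for all $m\in\Z$, and hence for all $m\in\Z_\ell$. Since $\ell$ is odd, $H$ contains the image of $h_k$.

The triangle with vertices $-2,a_k,a_{k+1}$ contains no other branch point. Therefore the half twist along $[a_k,a_{k+1}]$ is the conjugate of $h_{k+1}$ by $h_k$ or by $h_k^{-1}$. Thus the group generated by the $h_k$ contains the half twists along all edges of the embedded path $-2,a_1,a_2,\ldots,a_{2g}$. These generate $\mathcal B_{2g+1}$. By (\ref{acampo}) we conclude that $H=\Sigma_\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Take $b$ as in Lemma~\ref{split}. Since $b(1)=c(1,1)=1$, there is a finite extension $L$ of $K(\sqrt q)$ such that $b=1$ on $G_L$. The field $L$ does not depend on $t$. By Lemmas~\ref{hilbert} and~\ref{monodromy}, we may choose $t\in U(K)$ such that the representation of $G_L$ on $T_\ell J_+$ is large.

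For $\tau\in G_K$ put $r(\tau)=b(\tau)^{-1}R(\tau)$. By (\ref{cocycle}) this is a homomorphism $G_K\to\Gamma_\ell$. On $G_L$ it is the action on $T_\ell J_+$, so it is continuous and large. By (\ref{mult}),
$$\nu(r(\tau))=b(\tau)^{-2}\,2^{\delta(\tau)}\eps_\ell(\tau).$$
Here $b(\tau)\in\Z_\ell^\times$, and $2$ is not a square modulo $\ell$. So the Legendre symbol of $\nu(r(\tau))$ is $(-1)^{\delta(\tau)}$ times that of $\eps_\ell(\tau)$. This says that $d(r)=\ell^*q$.
\end{proof}

\subsection{Proof of Theorems~\ref{general} and~\ref{negative}}\label{FinalSec}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $P$ be the finite set consisting of the primes that ramify in $K$ and, if $g\le2$, the primes below a place at which $s(r_2)$ has odd valuation. By (a) we can choose, inductively, an injective map $\varphi\colon\CL\to\CL\setminus P$ with
$$\varphi(\ell)>\ell\qquad\text{and}\qquad\varphi(\ell)\equiv\ell\pmod8 .$$
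For each $\ell\in\CL$, use Lemma~\ref{key} to replace $r_\ell$ by a large representation with $d(r_\ell)=\ell^*\varphi(\ell)$. The family (\ref{family}) becomes
$$-1,\qquad2,\qquad s(r_2)\ \ (\text{if }g\le2),\qquad\ell^*\ \ (\ell\notin\CL\text{ odd}),\qquad\ell^*\varphi(\ell)\ \ (\ell\in\CL).$$
By Lemma~\ref{criterion} it suffices to show that this family is independent in $V_K$. Suppose that the product of a non-empty finite subfamily is a square in $K$. Let $I$ be the set of $\ell\in\CL$ for which $\ell^*\varphi(\ell)$ occurs in the product.

Assume that $I$ is not empty, and choose $\ell\in I$ with $q=\varphi(\ell)$ maximal. Then $q\in\CL$. Also $q\notin I$, because $\varphi(q)>q$. Let $v$ be a place of $K$ above $q$. As $q\notin P$, we have $v(\ell^*q)=1$, while $s(r_2)$ has even valuation at $v$. Every other factor is prime to $q$, since $q\in\CL\setminus I$ and $\varphi$ is injective. So the product has odd valuation at $v$, which is impossible. Hence $I$ is empty.

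All remaining factors, except possibly $s(r_2)$, are units at the places above $\CL$. By (c), the class $s(r_2)$ does not occur either.

The product is therefore a non-empty product of distinct numbers among $-1$, $2$ and the $\ell^*$ with $\ell\notin\CL$. It is not a square in $\Q$. Its square root generates a quadratic subfield of $K$ that is unramified at every prime of $\CL$. This contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
Suppose that $\rho$ is surjective. Let $W_\ell\subset V_\Q$ be the image of $\Hom(\Gamma_\ell,\{\pm1\})$ under composition with $\rho_\ell$. By surjectivity the sum of the $W_\ell$ is direct. By Lemma~\ref{abel} we have $\dim W_2=3$, and for odd $\ell$ the space $W_\ell$ is the line spanned by $d(\rho_\ell)$.

Let $S_0$ be the finite set consisting of $2$ and the primes $\ell$ at which the hypothesis on $\nu\circ\rho_\ell$ fails. For a finite set $S$ of primes, let $V_S\subset V_\Q$ be the span of $-1$ and the primes in $S$. Choose $S$ so large that it contains $S_0$ and the primes ramified in $L$, and that $W_\ell\subset V_S$ for all $\ell\in S_0$.

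Let $\ell\in S\setminus S_0$. Then $d(\rho_\ell)=(\ell^*)^mu$, where $m\in\Z$ and $u\in V_\Q$ becomes a square in $L$. The field $\Q(\sqrt u)$ is unramified at the primes outside $S$, so $u\in V_S$. Hence $W_\ell\subset V_S$ for every $\ell\in S$. But then
$$|S|+2=\sum_{\ell\in S}\dim W_\ell\le\dim V_S=|S|+1,$$
which is a contradiction.
\end{proof}

\end{document}
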